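\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ns}{\|\boldsymbol{s}\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Dimension-free Probabilistic Error Bounds for\\ Floating Point Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the forward error of a floating point sum can be when the roundoffs are unbiased. Under stochastic rounding with unit roundoff $u$, the error on any computational tree of height $h$ is, with probability at least $1-\delta$, at most $\frac12(\ee^{2\rho}-1)\sum_k|x_k|$, where $\rho=\sqrt{2\ln(2/\delta)}\,\min\{u\sqrt h,\sqrt u\}$. Thus the error stops growing once $h$ reaches $u^{-1}$, whereas existing bounds for general inputs grow exponentially with $h$. A second bound, in terms of exact partial sums, has an optimal first-order term and an optimal remainder that depends on neither the height nor the number of summands. Together these results answer a question of Hallman and Ipsen about removing higher order terms from probabilistic bounds. Matching lower bounds identify the order of the worst-case error for all $h$, $u$ and $\delta\le1/20$. For the abstract model of mean-independent roundoffs, we replace the higher order factor of Hallman and Ipsen by a smaller one whose exponent is optimal.
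\end{abstract}

\section{Introduction}
We study the forward error $e_n=\widehat s_n-s_n$ of a sum $s_n=x_1+\cdots+x_n$ that is computed in floating point arithmetic, with unit roundoff $u$, on a computational tree of height $h$. With $s_2,\ldots,s_n$ the exact partial sums and $0<\delta<1$ a failure probability, we abbreviate throughout
\[
S\equiv\sum_{k=1}^n|x_k|>0,\qquad \ns\equiv\Bigl(\sum_{k=2}^ns_k^2\Bigr)^{1/2},\qquad \lambda\equiv\sqrt{2\ln(2/\delta)}.
\]

Our starting point is the main result of Hallman and Ipsen \cite[Theorem 2.12, Corollary 2.14]{HI}. If the roundoffs are mean independent, then with probability at least $1-(\delta_0+\eta)$,
\begin{equation}\label{e_HI}
|e_n|\le u\sqrt{2\ln(2/\delta_0)}\,(1+\phi)\,\ns\le u\sqrt h\sqrt{2\ln(2/\delta_0)}\,(1+\phi)\,S,
\end{equation}
where $\phi=\sqrt2\,y\,\ee^{y^2}$ and $y=u\sqrt{2h\ln(2n/\eta)}$. The factor $1+\phi$ accounts for the higher order terms, and it explodes as $h$ approaches $u^{-2}$. In \cite[Section 6.1]{HI} they ask whether such terms can be eliminated, as they have been from deterministic bounds \cite{JR,Rump}.

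We first find the correct size of this factor under mean independence alone (Section~\ref{s_model}), where exponential growth turns out to be unavoidable. We then show that the growth disappears when the roundoffs are those of an actual floating point addition, that is, under stochastic rounding (Section~\ref{s_sr}). The reason is that the variance of a stochastically rounded sum $a+b$ is at most $2u|a||b|$, and these products add up to about $uS^2$ on every tree. Examples show that the bounds are sharp (Section~\ref{s_lower}).

\subsection{Contributions}

\paragraph{Mean-independent roundoffs}
Under the hypotheses of \eqref{e_HI} we prove $|e_n|\le\lambda u\Psi\ns$ (Theorem~\ref{t_model}). The factor $\Psi$ needs no second probability parameter, depends on the tree only through $hu^2$, and is always smaller than $1+\phi$. Its exponent is optimal (Theorem~\ref{t_lowmodel}).

\paragraph{A dimension-free bound for stochastic rounding}
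Our main result (Theorem~\ref{t_main}) holds for all trees, all inputs and all $\delta$. With probability at least $1-\delta$,
\[
|e_n|\le\tfrac12\bigl(\ee^{2\rho}-1\bigr)S,\qquad \rho\equiv\lambda\min\{u\sqrt h,\sqrt u\}.
\]
In particular, if $\lambda^2u\le1/4$, then the factor $1+\phi$ can be deleted from the second bound in \eqref{e_HI}, as applied to stochastic rounding, no matter how large $n$ is (Corollary~\ref{c_first}). The worst-case error is $(\ee^{\Theta(\min\{\rho,hu\})}-1)S$ for all $h$, $u$ and $\delta\le1/20$ (Theorem~\ref{t_worst}).

\paragraph{Bounds in terms of partial sums}
If $\lambda^2u\le1$, then with probability at least $1-2\delta$,
\[
|e_n|\le\lambda\min\bigl\{u\ns,\sqrt{\Phi(S)}\bigr\}+10\lambda^2uS
\]
under stochastic rounding (Theorem~\ref{t_partial}). Here $\Phi(S)\le\frac34uS^2$ is the integral of the floating point spacing from $0$ to $S$. Both leading terms have optimal constants (Theorem~\ref{t_clt}). The remainder has optimal order, so that $1+\phi$ \emph{cannot} simply be deleted from the first bound in \eqref{e_HI} (Theorem~\ref{t_remainder}).

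\paragraph{Earlier work}
Probabilistic bounds of order $\sqrt n\,u$ were derived in \cite{HM19,HM20,IZ}, and shown to apply to stochastic rounding in \cite{CHM}; see the survey \cite{survey}. Since \cite{HI}, El Arar et al.\ \cite{EA1,EA2} and de Oliveira Castro et al.\ \cite{OC} have obtained bounds without the parameter $\eta$. In our notation their bounds for summation are
\[
S\sqrt{\bigl((1+4u^2)^h-1\bigr)/\delta}\qquad\text{and}\qquad \lambda S\sqrt{u\bigl((1+2u)^{2h}-1\bigr)}.
\]
Both grow exponentially with $h$. Sao et al.\ \cite{Sao} give an exact recurrence for the second moment on a tree, and solve it in a model where the local variance is proportional to the square of the sum.

The order $\sqrt u$ is known for a special input. Adding ones with stochastic rounding is the floating point counter of Cs\H{u}r\"os \cite{Cs}, a variant of the Morris counter \cite{Morris}. His variance function is essentially our $\Phi$, and the constant in Corollary~\ref{c_var} is his asymptotic constant. Steele and Tristan \cite{ST} show that the variance stays bounded when counters are added, and Nelson and Yu \cite{NY} prove exponential tail bounds for the Morris counter. These analyses concern counts, so there is no cancellation. Table~\ref{tab} compares the results.

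\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c|c|c}
 & Signs & Tree & Partial Sums & Tails & Height-free\\ \hline
Hallman/Ipsen \cite{HI} &\checkmark&\checkmark&\checkmark&\checkmark&\\ \hline
El Arar et al.\ \cite{EA1,EA2,OC} &\checkmark&\checkmark&&\checkmark&\\ \hline
Sao et al.\ \cite{Sao} &\checkmark&\checkmark&\checkmark&&\\ \hline
Approximate counters \cite{Cs,NY,ST} &&\checkmark&&\checkmark&\checkmark\\ \hline
This paper &\checkmark&\checkmark&\checkmark&\checkmark&\checkmark
\end{tabular}
\caption{Features of error bounds for summation: arbitrary inputs of either sign (`Signs'); any summation order (`Tree'); dependence on exact partial sums (`Partial Sums'); exponentially small failure probabilities (`Tails'); bounds that stay finite as $h\to\infty$ (`Height-free').}
\label{tab}
\end{table}

\subsection{Modeling roundoff}
Summation starts from the working set $\{x_1,\ldots,x_n\}$. Step $k$, $2\le k\le n$, replaces two elements by their sum. The order of the steps is fixed, and it defines a binary tree with leaves $x_i$, nodes $2,\ldots,n$, and height $h$. We write $k'$ and $k''$ for the children of node $k$, $j\prec k$ if node $j$ is a proper descendant of $k$, and $j\preceq k$ if $j=k$ is allowed.

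Let $z_k$ be the exact sum of the two computed children of $k$. Then
\[
\widehat s_k=z_k(1+\delta_k)=z_k+\xi_k,\qquad e_k\equiv\widehat s_k-s_k=\sum_{j\preceq k}\xi_j,\qquad f_k\equiv z_k-s_k=\sum_{j\prec k}\xi_j.
\]
The $f_k$ are the child-errors of \cite{HI}. For a vertex $k$, let $A_k$ be the sum of $|x_i|$ over the leaves of its subtree. Each leaf has at most $h$ ancestors, and each pair of leaves has one lowest common ancestor. Hence
\begin{equation}\label{e_tree}
\ns^2\le\sum_{k=2}^nA_k^2\le hS^2,\qquad \sum_{k=2}^n2A_{k'}A_{k''}\le S^2.
\end{equation}

\paragraph{Mean-independent roundoffs}
The model of \cite{HI} is
\begin{equation}\label{e_model}
|\delta_k|\le u,\qquad \E(\delta_k\mid\delta_2,\ldots,\delta_{k-1})=0.
\end{equation}

\paragraph{Stochastic rounding}
Let $u\le1/4$ be a power of two, and let $\F$ consist of the numbers $m2^j$ with integers $j$ and $|m|<1/u$. The exponent is unbounded, so there is no overflow or underflow. The spacing of $\F$ at $y>0$ is
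\[
g(y)\equiv2u\,2^{\lfloor\log_2y\rfloor},\qquad uy<g(y)\le2uy,
\]
and $g(0)\equiv0$. The inputs lie in $\F$. Stochastic rounding returns $\widehat s_k=z_k$ if $z_k\in\F$. Otherwise it returns one of the two neighbors of $z_k$ in $\F$, with the probabilities that make the conditional mean of $\xi_k$ zero. The law of $\widehat s_k$, given the earlier steps, depends only on $z_k$, so disjoint subtrees are independent.

Stochastic rounding satisfies \eqref{e_model} with $2u$ in place of $u$. Conversely, a mean-zero distribution on two given points is unique. So for fixed inputs, stochastic rounding is the \emph{only} way to have mean-independent roundoffs when every addition returns a neighboring floating point number.

\subsection{Probability theory}
For a random variable $X$ we write $\|X\|_p\equiv(\E|X|^p)^{1/p}$. Two increasing functions recur,
\[
\chi(\theta)\equiv\frac{\ee^\theta-1}{\theta},\qquad \beta(\theta)\equiv\frac{2(\ee^\theta-1-\theta)}{\theta^2},\qquad\theta>0.
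\]
Their Taylor series show that $\beta(\theta)\le\chi(\theta)\le(\ee^\theta+1)/2$. We derive tail bounds from the moments of a shifted error.

\begin{lemma}[Shifted moments]\label{l_shift}
Let $p\ge2$ and $T,Q\ge0$, and suppose that $\|T\pm X\|_p^2\le T^2+Q$ for both signs. Then $\|X\|_p^2\le T^2+Q$, and with probability at least $1-\delta$,
\[
|X|\le\ee^{\lambda^2/(2p)}\sqrt{T^2+Q}-T.
\]
\end{lemma}
\begin{proof}
By convexity, $2|X|^p\le|T+X|^p+|T-X|^p$. By Markov's inequality, each of $T\pm X$ exceeds $\ee^{\lambda^2/(2p)}\sqrt{T^2+Q}$ with probability at most $\ee^{-\lambda^2/2}=\delta/2$.
\end{proof}

\begin{lemma}[One martingale step]\label{l_step}
Let $p\ge2$. Let $X$, $G$, $\xi$ be bounded random variables, where $X$ and $G$ are measurable with respect to a $\sigma$-algebra $\mathcal G$, and $\E(\xi\mid\mathcal G)=0$. Put $v\equiv\E(\xi^2\mid\mathcal G)$.
\begin{enumerate}
\item[(i)] $\|X+\xi\|_p^2\le\|X\|_p^2+(p-1)\|\xi\|_p^2$.
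\item[(ii)] If, given $\mathcal G$, $\xi$ takes at most two values, which differ by at most $G$, then
\[
\|X+\xi\|_p^2\le\|X\|_p^2+\tfrac p4\|G\|_p^2.
\]
\item[(iii)] If $|\xi|\le G$, $\|X\|_p\le\mu$ and $p\|G\|_p\le\theta\mu$, then
\[
\|X+\xi\|_p^2\le\mu^2+p\,\beta(\theta)\|v\|_{p/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Rio's inequality \cite{Rio}. Parts (ii) and (iii) are proved in Appendix~\ref{a_step}.
\end{proof}

\begin{lemma}[Freedman's inequality \cite{Freedman}]\label{l_freedman}
Let a martingale start at zero, have increments bounded in magnitude by a constant $G$, and have conditional variances whose sum is at most a constant $B^2$. If $t>0$ and $t^2\ge\lambda^2(B^2+Gt/3)$, then the martingale reaches $[t,\infty)$ with probability at most $\delta/2$. The value $t=\lambda B+\lambda^2G/3$ is admissible.
\end{lemma}

\section{General summation with mean-independent roundoffs}\label{s_model}
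We bound the moments of the error (Lemma~\ref{l_mom}), convert them into a probabilistic bound (Theorem~\ref{t_model}), and compare it with \eqref{e_HI} (Remark~\ref{r_compare}). Working with moments avoids the union bound over the child-errors in \cite{HI}. For $p=2$, the recurrence in the next proof corresponds to that of \cite{Sao}.

\begin{lemma}\label{l_mom}
Under \eqref{e_model}, for $p\ge2$ and $T\ge0$,
\[
\|T\pm e_n\|_p^2\le T^2+p\,u^2\,\ee^{(p-1)hu^2}\ns^2.
\]
\end{lemma}
\begin{proof}
Put $c\equiv(p-1)u^2$ and $W_k\equiv\sum_{j\preceq k}\|z_j\|_p^2$, with $W=0$ at the leaves. Apply Lemma~\ref{l_step}(i) to the terms of $z_k=s_k+\sum_{j\prec k}z_j\delta_j$, in the order of evaluation. This gives $\|z_k\|_p^2\le s_k^2+c(W_{k'}+W_{k''})$, and so
\[
W_k\le s_k^2+(1+c)(W_{k'}+W_{k''}).
\]
Hence $W_n\le(1+c)^{h-1}\ns^2$. The same lemma gives $\|T\pm e_n\|_p^2\le T^2+cW_n$.
\end{proof}

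\begin{theorem}\label{t_model}
Let $\tau\equiv hu^2$ and
\begin{equation}\label{e_psi}
\Psi\equiv\begin{cases}\exp(\lambda\sqrt\tau-\tau/2),&\tau\le\lambda^2/4,\\ \exp(\lambda^2/4+\tau/2),&\tau>\lambda^2/4.\end{cases}
\end{equation}
Then under \eqref{e_model}, with probability at least $1-\delta$,
\[
|e_n|\le\lambda u\,\Psi\,\ns\le\lambda u\sqrt h\,\Psi\,S.
\]
\end{theorem}
\begin{proof}
Let $Q\equiv pu^2\ee^{(p-1)\tau}\ns^2$ and $T^2\equiv Q/(\ee^{\lambda^2/p}-1)$. Then the bound in Lemma~\ref{l_shift} equals
\[
\sqrt{Q(\ee^{\lambda^2/p}-1)}\le\lambda u\ns\exp\Bigl(\frac{\lambda^2}{2p}+\frac{(p-1)\tau}2\Bigr),
\]
where we used $\ee^\theta-1\le\theta\ee^\theta$. Choose $p=\max\{2,\lambda/\sqrt\tau\}$. The second bound follows from \eqref{e_tree}.
\end{proof}

\begin{remark}\label{r_compare}
Theorem~\ref{t_model} improves \eqref{e_HI} for every splitting $\delta=\delta_0+\eta$. Indeed, $\lambda\le\sqrt{2\ln(2/\delta_0)}$ and $\lambda\sqrt\tau\le y$. Since $\lambda>1$, both cases of \eqref{e_psi} give
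\[
\Psi\le\ee^{\max\{y,y^2\}}<1+\sqrt2\,y\,\ee^{y^2}=1+\phi.
\]
In the half precision experiments of \cite{HI}, where $u=2^{-11}$ and $\delta=0.011$, the factor at $h=10^5$ drops from $1+\phi\approx4.4$ to $\Psi\approx1.63$.
\end{remark}

\section{General summation with stochastic rounding}\label{s_sr}
We bound the variance of a single addition (Section~\ref{s_single}) and set up a nonnegative martingale that dominates the computed sums (Section~\ref{s_mass}). From these we derive error bounds in terms of the inputs (Section~\ref{s_inputs}) and in terms of the partial sums (Section~\ref{s_partial}). Stochastic rounding is assumed throughout this section.

\subsection{Variance of a single addition}\label{s_single}
Define the convex and superadditive function $\Phi(y)\equiv\int_0^yg(r)\,dr$, $y\ge0$. If $y=2^jm$ with $1\le m<2$, then $\Phi(y)=2u\,4^j(m-\frac23)$. Therefore
\begin{equation}\label{e_Phi}
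\tfrac23uy^2\le\Phi(y)\le\tfrac34uy^2,
\end{equation}
with equality on the right for $m=4/3$.

The deterministic bounds in \cite{JR,Rump} exploit that the error of an addition is at most the smaller operand. This fails for stochastic rounding, but it remains true for one of the two possible errors, and that suffices to control the variance.

\begin{lemma}\label{l_local}
Let $a,b\in\F$, and let $v$ be the variance of the stochastically rounded value of $z=a+b$. Then for all real $s$, and all $\alpha\ge|a|$ and $\alpha'\ge|b|$,
\begin{align}
v&\le2u|a||b|,\label{e_v1}\\
v&\le u^2s^2+2u\min\{|a|,|b|\}\,|z-s|,\label{e_v2}\\
v&\le\Phi(\alpha+\alpha')-\Phi(\alpha)-\Phi(\alpha').\label{e_v3}
\end{align}
\end{lemma}
\begin{proof}
We may assume that $z\notin\F$ and $a\ge|b|>0$, so that $z>0$. The neighbors of $z$ are $G\equiv g(z)$ apart. Let $y$ be the neighbor on the same side of $z$ as $a$. Since $a\in\F$, the distance $t\equiv|z-y|$ satisfies $0<t\le|b|$. Moreover $v=t(G-t)$.

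If $b<0$, then $G\le2ua$, which gives \eqref{e_v1}. If $b>0$, then $y\ge a\ge b$ and $G=g(y)\le2uy$, and \eqref{e_v1} follows from
\[
ty=(a+b-y)y=ab-(y-a)(y-b)\le ab.
\]

For \eqref{e_v2}, use $G\le2u|s|+2u|z-s|$ and $t(2u|s|-t)\le u^2s^2$.

The right side of \eqref{e_v3} is nondecreasing in $\alpha$ and $\alpha'$, so let $\alpha=a$ and $\alpha'=|b|$. The number $z$ is a multiple of $g(|b|)$ but not of $G$. Both are powers of two, so $g(|b|)$ divides $G$, hence $y$, and hence $t$. Thus $g(|b|)\le t$. For $|b|-t\le r\le|b|$ we have $g(a+r)\ge G$, because $a+r\ge y$ if $b>0$, and $a+r\ge z$ if $b<0$. Consequently
\[
\Phi(a+|b|)-\Phi(a)-\Phi(|b|)=\int_0^{|b|}\bigl(g(a+r)-g(r)\bigr)\,dr\ge t(G-t).\qedhere
\]
\end{proof}

\subsection{Setting up a mass martingale}\label{s_mass}
We attach a nonnegative mass to each vertex (Definition~\ref{d_mass}), and use it to bound the accumulated variance (Lemma~\ref{l_V}) and all moments of the computed sums (Lemma~\ref{l_mass}). Let $v_k$ be the variance of $\xi_k$ given the earlier steps, and put $V_k\equiv\sum_{j=2}^kv_j$. Both are known before step $k$ is rounded.

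\begin{definition}[Masses]\label{d_mass}
Let $\varepsilon_k$ be the sign of $z_k$. The mass of a leaf $x_i$ is $|x_i|$, and the mass of node $k$ is
\[
m_k\equiv w_k+\varepsilon_k\xi_k,\qquad\text{where}\quad w_k\equiv m_{k'}+m_{k''}.
\]
The total mass of the working set after step $k$ is $M_k\equiv S+\sum_{j=2}^k\varepsilon_j\xi_j$, with $M_1\equiv S$.
\end{definition}

Rounding preserves signs, so $|\widehat s_k|=|z_k|+\varepsilon_k\xi_k$. By induction,
\begin{equation}\label{e_dom}
|\widehat s_k|\le m_k,\qquad |z_k|\le w_k\le M_{k-1},\qquad |\xi_k|\le g(|z_k|)\le2uw_k.
\end{equation}
Thus $M_k$ is a nonnegative martingale with $M_n=m_n$, and $\E m_k=A_k$.

\begin{lemma}\label{l_V}
Let $N_k\equiv\sum_{j=2}^kg(w_j)\varepsilon_j\xi_j$, with $N_1\equiv0$. Then
\[
V_k\le\Phi(M_{k-1})-N_{k-1},\qquad2\le k\le n.
\]
\end{lemma}
\begin{proof}
Let $P_j\ge0$ be the sum of the values of $\Phi$ at the masses in the working set after step $j$, with $P_1$ the initial value. By \eqref{e_v3}, $v_j\le\Phi(w_j)-\Phi(m_{j'})-\Phi(m_{j''})$. By convexity, $\Phi(m_j)\ge\Phi(w_j)+g(w_j)\varepsilon_j\xi_j$. Hence
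\[
v_j\le(P_j-P_{j-1})-(N_j-N_{j-1}).
\]
Sum this over $j<k$. For the last term use instead $P_{k-1}+v_k\le\Phi(M_{k-1})$, which follows from \eqref{e_v3} and superadditivity.
\end{proof}

\begin{corollary}\label{c_var}
For every tree and all inputs, $\displaystyle\E\,e_n^2\le\frac{3u}{4-3u}\,S^2$.
\end{corollary}
\begin{proof}
We have $\E e_n^2=\E V_n$, $\E N_{n-1}=0$, and $\E M_{n-1}^2\le S^2+\E V_n$. So Lemma~\ref{l_V} and \eqref{e_Phi} give $\E V_n\le\frac34u(S^2+\E V_n)$.
\end{proof}

\begin{lemma}\label{l_mass}
For every real $p\ge1$ and every vertex $k$, $\|m_k\|_p^2\le\chi(2up)A_k^2$. At nodes, the same bound holds for $w_k$.
\end{lemma}
\begin{proof}
The case $p=1$ is clear, and $\|w_k\|_p\le\|m_k\|_p$ by Jensen's inequality. Let $U$ be uniform on $[0,1]$. For integers $j\ge2$ put $q_j\equiv\|1+2uU\|_{j-1}$. Then $q_j$ increases with $j$, and
\begin{equation}\label{e_q}
q_j^{j-1}=\frac{(1+2u)^j-1}{2uj}\le\chi\bigl(2u(j-1)\bigr).
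\end{equation}

\paragraph{One addition}
Let $w\ge0$, and let $\xi$ have mean zero and variance $v$, with $|\xi|\le2uw$. Expand $(w+\xi)^j$ and use $|\E\xi^i|\le v(2uw)^{i-2}$ for $i\ge2$. The result is
\begin{equation}\label{e_one}
\E(w+\xi)^j\le w^j+\frac v{2u}\,j\,(q_j^{j-1}-1)\,w^{j-2}.
\end{equation}
Suppose that $w=\alpha+\alpha'$ and $v\le2u\alpha\alpha'$, with $\alpha,\alpha'\ge0$. We have
\[
j\,\alpha\alpha'w^{j-2}=\sum_{i=0}^j\binom ji\kappa_i\,\alpha^i\alpha'^{\,j-i},\qquad\kappa_i\equiv\frac{i(j-i)}{j-1}.
\]
Each $\kappa_i$ is either zero or at least one, so Bernoulli's inequality gives $1+\kappa_i(q_j^{j-1}-1)\le q_j^{i(j-i)}$. Therefore
\begin{equation}\label{e_binom}
\E(w+\xi)^j\le\sum_{i=0}^j\binom jiq_j^{i(j-i)}\alpha^i\alpha'^{\,j-i}.
\end{equation}

\paragraph{Induction over the tree}
Let $J\equiv\lceil p\rceil\ge2$ and $q\equiv q_J$. We claim that
\[
\E m_k^j\le q^{j(j-1)/2}A_k^j,\qquad0\le j\le J.
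\]
This is clear at the leaves and for $j\le1$. At a node $k$, by \eqref{e_v1} and \eqref{e_dom}, inequality \eqref{e_binom} applies conditionally to $m_k$, with $\alpha=m_{k'}$ and $\alpha'=m_{k''}$. These two masses are independent. The claim now follows from the induction hypothesis, the binomial theorem, and $\binom i2+\binom{j-i}2+i(j-i)=\binom j2$.

Finally, $\|m_k\|_p^2\le\|m_k\|_J^2\le q^{J-1}A_k^2\le\chi(2up)A_k^2$ by \eqref{e_q}.
\end{proof}

\subsection{Bounds in terms of the inputs}\label{s_inputs}
We prove the main result (Theorem~\ref{t_main}) and deduce a bound without higher order terms (Corollary~\ref{c_first}).

\begin{theorem}\label{t_main}
Let $0<\delta<1$ and $\rho\equiv\lambda\min\{u\sqrt h,\sqrt u\}$. Then under stochastic rounding, with probability at least $1-\delta$,
\[
|e_n|\le\tfrac12\bigl(\ee^{2\rho}-1\bigr)\sum_{k=1}^n|x_k|.
\]
\end{theorem}
\begin{proof}
Put $\omega\equiv\min\{hu^2,u\}$ and $p\equiv\lambda/\sqrt\omega$. Then $p>2$, because $\lambda>1$ and $u\le1/4$, and $p\omega=\lambda^2/p=\rho$. With $T\equiv S(\ee^\rho+1)/2$ we show that
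\begin{equation}\label{e_goal}
\|T\pm e_n\|_p^2\le\ee^\rho\,T^2.
\end{equation}
Lemma~\ref{l_shift} then gives the bound $(\ee^\rho-1)T$, which is the assertion.

\paragraph{Shallow trees, $\omega=hu^2$}
The two values of $\xi_k$ differ by at most $2u|z_k|$. So Lemma~\ref{l_step}(ii) gives $\|\widehat s_k\|_p^2\le(1+pu^2)\|z_k\|_p^2$. The triangle inequality and induction on the height yield
\[
\|z_k\|_p^2\le(1+pu^2)^hA_k^2\le\ee^\rho A_k^2.
\]
Apply Lemma~\ref{l_step}(ii) to the terms of $T\pm\sum_k\xi_k$, and use \eqref{e_tree} and $T^2\ge\ee^\rho S^2$,
\[
\|T\pm e_n\|_p^2\le T^2+pu^2\sum_{k=2}^n\|z_k\|_p^2\le T^2+\rho\,\ee^\rho S^2\le(1+\rho)T^2\le\ee^\rho T^2.
\]

\paragraph{Deep trees, $\omega=u$}
We have $\chi(2\rho)=\chi(\rho)(\ee^\rho+1)/2\le T^2/S^2$. By Lemma~\ref{l_mass}, the bounds $G_k\equiv2uw_k$ for $|\xi_k|$ satisfy
\[
p\|G_k\|_p\le2\rho\sqrt{\chi(2\rho)}\,S\le2\rho\,T.
\]
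By \eqref{e_v1}, independence, and Lemma~\ref{l_mass},
\[
\|v_k\|_{p/2}\le2u\|m_{k'}\|_{p/2}\|m_{k''}\|_{p/2}\le2u\,\chi(\rho)A_{k'}A_{k''}.
\]
Apply Lemma~\ref{l_step}(iii) with $\theta=2\rho$ at every step. The upper bounds $\mu$ start at $T$ and increase, so the hypothesis of that lemma persists. With \eqref{e_tree} we obtain
\[
\|T\pm e_n\|_p^2\le T^2+\rho\,\chi(\rho)\,\beta(2\rho)S^2\le T^2+(\ee^\rho-1)\chi(2\rho)S^2\le\ee^\rho T^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{c_first}
If $\lambda^2u\le1/4$, then for every $n$ and every tree, with probability at least $1-\delta$,
\[
|e_n|\le1.72\,\lambda\min\{u\sqrt h,\sqrt u\}\sum_{k=1}^n|x_k|.
\]
\end{corollary}
\begin{proof}
Here $\rho\le1/2$, so $\frac12(\ee^{2\rho}-1)=\rho\,\chi(2\rho)\le(\ee-1)\rho$.
\end{proof}

\begin{remark}
For stochastic rounding, \eqref{e_HI} must be used with $2u$ in place of $u$. Its second bound is then at least $2\lambda u\sqrt h\,(1+\phi)S$. Corollary~\ref{c_first} is smaller than this even with $\phi=0$.

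For $\delta=0.011$, Theorem~\ref{t_main} gives $|e_n|\le0.077\,S$ in half precision and $|e_n|\le7.9\cdot10^{-4}S$ in single precision, for any number of summands in any order, barring overflow.
\end{remark}

\subsection{Bounds in terms of the partial sums}\label{s_partial}
We first bound the contribution of the child-errors to the accumulated variance (Lemma~\ref{l_R}), and then derive the error bound (Theorem~\ref{t_partial}).

At node $k$, let $b_k$ be the computed value of a child with the smaller value of $A$. Then \eqref{e_v2} implies
\begin{equation}\label{e_R}
v_k\le u^2s_k^2+2u|b_k||f_k|,\qquad V_n\le u^2\ns^2+R,\qquad R\equiv2u\sum_{k=2}^n|b_k||f_k|.
\end{equation}

\begin{lemma}\label{l_R}
Let $p\ge2$, $pu\le1/64$, and $K\equiv3u\sqrt p$. Then $\|R\|_{p/2}\le2KS\,u\ns+K^2S^2$.
\end{lemma}
\begin{proof}
Put
\[
\sigma_k\equiv u\Bigl(\sum_{j\preceq k}s_j^2\Bigr)^{1/2},\qquad r_k\equiv2u\sum_{j\preceq k}\|b_j\|_p\|f_j\|_p,
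\]
both zero at the leaves. Since $\|R\|_{p/2}\le r_n$, it suffices to prove by induction that
\begin{equation}\label{e_ind}
r_k\le2KA_k\sigma_k+K^2A_k^2.
\end{equation}
Fix a node $k$. Write $\sigma=\sigma_k$, $A=A_k$, $L=\min\{A_{k'},A_{k''}\}$ and $H=A-L\ge L$. We may assume that $A>0$.

\paragraph{The two children}
We have $\sqrt{H^2+L^2}\le A-(2-\sqrt2)L$ and $H^2+L^2\le A^2-AL$. Since $\sigma_{k'}^2+\sigma_{k''}^2\le\sigma^2$, the induction hypothesis and the Cauchy--Schwarz inequality give
\begin{equation}\label{e_children}
r_{k'}+r_{k''}\le2KA\sigma+K^2A^2-KL\bigl(2(2-\sqrt2)\sigma+KA\bigr).
\end{equation}
In particular, by \eqref{e_R}, $\sum_{j\prec k}\|v_j\|_{p/2}\le\sigma^2+r_{k'}+r_{k''}\le(\sigma+KA)^2$.

\paragraph{The new term}
Let $\kappa\equiv\sqrt{\chi(2up)}\le1.008$. Lemma~\ref{l_mass} gives $\|b_k\|_p\le\kappa L$, and $\|2uw_j\|_p\le2u\kappa A$ for $j\prec k$. Apply Lemma~\ref{l_step}(iii) to the terms of $T\pm f_k$, with $T\equiv2\kappa puA$ and $\theta=1$, and then apply Lemma~\ref{l_shift}. Since $\beta(1)<1.44$ and $T^2<0.46\,pK^2A^2$,
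\[
\|f_k\|_p^2\le T^2+p\,\beta(1)(\sigma+KA)^2\le p\,(1.2\,\sigma+1.4\,KA)^2.
\]
Therefore
\[
2u\|b_k\|_p\|f_k\|_p\le\tfrac23\kappa KL\,(1.2\,\sigma+1.4\,KA)\le KL(\sigma+KA).
\]
Adding this to \eqref{e_children} proves \eqref{e_ind}, because $2(2-\sqrt2)>1$.
\end{proof}

\begin{theorem}\label{t_partial}
Let $\lambda^2u\le1$. Then under stochastic rounding, with probability at least $1-2\delta$,
\[
|e_n|\le\lambda\min\bigl\{u\ns,\sqrt{\Phi(S)}\bigr\}+10\,\lambda^2u\sum_{k=1}^n|x_k|.
\]
\end{theorem}
\begin{proof}
The convex function $\chi(2r)$ lies below $10r$ at $r=1/8$ and at $r=1$, hence in between. So for $1/8\le\lambda\sqrt u\le1$, Theorem~\ref{t_main} already gives $|e_n|\le10\lambda^2uS$. We may therefore assume that $\lambda^2u<1/64$. We may also assume that $\delta<1/2$, so that $p\equiv\lambda^2>2$.

Put $G\equiv4uS$ and $X_k\equiv\sum_{j=2}^k\xi_j$, so that $X_n=e_n$. By \eqref{e_dom},
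\begin{equation}\label{e_G}
M_{k-1}\le2S\quad\text{implies}\quad|\xi_k|\le g(w_k)\le G.
\end{equation}
The minimum in the statement is deterministic, so we can treat its two terms separately.

\paragraph{The term $u\ns$}
Let $B\equiv u\ns+3\ee\lambda uS$. By Lemma~\ref{l_R} and Markov's inequality, $R\le\ee(2KSu\ns+K^2S^2)$ except with probability $\ee^{-p/2}=\delta/2$. In that event $V_n\le B^2$ by \eqref{e_R}. By Doob's inequality and Lemma~\ref{l_mass},
\[
\Prob\bigl(\max_kM_k>2S\bigr)\le(1.008/2)^p\le\delta/2.
\]
Stop $X$ just before the first step $k$ with $V_k>B^2$ or $M_{k-1}>2S$. Such a step exists with probability at most $\delta$. By \eqref{e_G}, Lemma~\ref{l_freedman} applies to the stopped martingale and to its negative. So except with a further probability $\delta$,
\[
|e_n|\le\lambda B+\lambda^2G/3=\lambda u\ns+(3\ee+\tfrac43)\lambda^2uS,
\]
and $3\ee+\frac43<10$.

\paragraph{The term $\sqrt{\Phi(S)}$}
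Let $t\equiv\lambda\sqrt{\Phi(S)}+10\lambda^2uS$. Then $t<S$ by \eqref{e_Phi}. Consider the four martingales $X_k$, $-X_k$, $M_k-S$ and $-N_k/G$, and stop all of them as soon as one reaches $[t,\infty)$.

At every step $k$ that is carried out, $M_{k-1}\le S+t\le2S$. By \eqref{e_G}, all four increments are then at most $|\xi_k|\le G$ in magnitude. Moreover, by Lemma~\ref{l_V},
\[
V_k\le\Phi(S+t)+Gt\le\Phi(S)+2Gt\equiv B^2.
\]
Since
\[
t^2\ge\lambda^2\Phi(S)+10\lambda^2uSt\ge\lambda^2\Phi(S)+\tfrac73\lambda^2Gt=\lambda^2(B^2+Gt/3),
\]
Lemma~\ref{l_freedman} shows that each stopped martingale reaches $[t,\infty)$ with probability at most $\delta/2$. If none does, then no stopping occurs and $|e_n|<t$.
\end{proof}

\section{Lower bounds}\label{s_lower}
We show that the exponent in Theorem~\ref{t_model} is optimal (Section~\ref{s_l1}), determine the worst-case error of stochastic rounding (Section~\ref{s_l2}), and show that all terms in Theorem~\ref{t_partial} are sharp (Section~\ref{s_l3}).

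\subsection{Mean-independent roundoffs}\label{s_l1}

\begin{theorem}\label{t_lowmodel}
Fix $\delta\le1/4$ and $\tau>0$. Let $\Psi$ be as in \eqref{e_psi}, and $\ell\equiv\max\{\lambda,2\sqrt\tau\}$. For all sufficiently small $u$ there are a tree of height at most $\tau/u^2$, inputs, and roundoffs satisfying \eqref{e_model}, such that
\[
\Prob\Bigl(|e_n|>\frac{u\,\Psi\,\ns}{\sqrt{51\ell}}\Bigr)>\delta.
\]
\end{theorem}
\begin{proof}
Let $\pi$ be the probability that a standard normal variable exceeds $\ell$, and let $m\equiv\lceil4\delta/\pi\rceil$. The standard estimates $\ee^{-\ell^2/2}/(5.02\,\ell)\le\pi\le\frac12\ee^{-\ell^2/2}\le\delta/4$ give
\[
m\le5\delta/\pi\le51\,\ell\,\ee^{(\ell^2-\lambda^2)/2}.
\]
Take $m$ sequential sums of the inputs $1,0,-1,0,\ldots,0$, each of height $\lfloor\tau/u^2\rfloor-\lceil\log_2m\rceil$, with independent roundoffs that equal $\pm u$ with equal probability. Add the $m$ results pairwise, with roundoffs zero.

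Then $\ns=\sqrt m$ and $e_n=u\sum_{i=1}^m\zeta_iW_i$. Here the $\zeta_i$ are random signs, each $W_i$ is a product of factors $1\pm u$, and all of these are independent. As $u\to0$, $\ln W_i$ tends to a normal variable with mean $-\tau/2$ and variance $\tau$. So with $w\equiv\exp(\ell\sqrt\tau-\tau/2)$,
\[
\Prob\bigl(\max_iW_i>w\bigr)\to1-(1-\pi)^m\ge1-\ee^{-4\delta}>2\delta.
\]
Given all $W_i$ and all other signs, at least one of the two signs of the largest term gives $|e_n|\ge u\max_iW_i$. Hence $\Prob(|e_n|>uw)>\delta$ for small $u$. Finally, in both cases of \eqref{e_psi} we have $w\,\ee^{-(\ell^2-\lambda^2)/4}=\Psi$, so $w\ge\Psi\sqrt{m/(51\ell)}$.
\end{proof}

This example charges roundoff to additions of zero. The model \eqref{e_model} permits this, whereas \eqref{e_v1} does not.

\subsection{The worst-case error of stochastic rounding}\label{s_l2}
Let $\mathcal E(h,u,\delta)$ be the smallest $t$ such that, under stochastic rounding, $\Prob(|e_n|>tS)\le\delta$ for all trees of height at most $h$ and all inputs.

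\begin{theorem}\label{t_worst}
Let $\delta\le1/20$ and $\rho_*\equiv\min\{hu,\lambda u\sqrt h,\lambda\sqrt u\}$. Then for all $h\ge1$ and all $u$,
\[
\ee^{\rho_*/100}-1\le\mathcal E(h,u,\delta)\le\ee^{2\rho_*}-1.
\]
\end{theorem}
\begin{proof}
The upper bound combines Theorem~\ref{t_main} with the deterministic bound $|e_n|\le((1+2u)^h-1)S$. The lower bound uses sequential summation. Note that $\lambda^2>7$.

\paragraph{Case $\rho_*\le4$}
Add $N\equiv\min\{h,1/(2u)\}$ copies of $u$ to $x_1=1$. Every $z_k$ is the midpoint of its two neighbors in $[1,2]$. Therefore
\begin{equation}\label{e_signs}
e_n=u(\zeta_1+\cdots+\zeta_N),\qquad S=1+Nu\le3/2,
\end{equation}
with independent random signs $\zeta_i$. Split the signs into $r\equiv\min\{N,\lfloor\lambda^2/6\rfloor\}\ge1$ blocks, each of length at least $N/(2r)$. By the Paley--Zygmund inequality and symmetry, a sum of $l$ signs is at least $\sqrt l/2$ with probability at least $3/32$. So $e_n\ge u\sqrt{rN/8}$ with probability at least
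\[
(3/32)^r\ge\ee^{-0.395\lambda^2}>\delta.
\]
Since $r\ge\min\{N,\lambda^2/12\}$, we have $u\sqrt{rN}\ge\min\{\rho_*,1\}/5$. Hence $\mathcal E\ge\min\{\rho_*,1\}/22\ge\rho_*/88\ge\ee^{\rho_*/100}-1$.

\paragraph{Case $\rho_*>4$}
Let $j\equiv\lfloor0.9\rho_*\rfloor\ge3$ and $N\equiv j/(2u)\le h$. Let $x$ be the power of two with $1/(2N)<x\le1/N$. Add $N$ copies of $x$ to $x_1=1$, so that $S\le2$.

A computed sum in $[2^i,2^{i+1})$ moves to its successor in $\F$ with probability $x/(2u2^i)\ge2^{-i}/(2j)\ge2^{-i-j}$. Each such interval contains $1/(2u)$ elements of $\F$. Thus all $N$ additions round up with probability at least
\[
2^{-3j^2/(4u)}\ge\ee^{-0.43\lambda^2}>\delta,
\]
where we used $j\le0.9\lambda\sqrt u$ and $\lambda^2>16/u\ge64$. In that event $\widehat s_n=2^j$, and $e_n/S\ge2^{j-1}-1\ge2^{0.4\rho_*}-1$.
\end{proof}

\subsection{Leading terms and remainder}\label{s_l3}
The two-sided $\delta$-quantile of the standard normal distribution is $\lambda(1-o(1))$ as $\delta\to0$. So the next result shows that the constant $1$ cannot be reduced in any of the leading terms $\lambda u\sqrt h\,S$, $\lambda u\ns$ and $\lambda\sqrt{\Phi(S)}$. It also shows that the constant $3/4$ in Corollary~\ref{c_var} is optimal as $u\to0$. The waiting time argument in part (ii) is standard for approximate counters \cite{NY}.

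\begin{theorem}\label{t_clt}
Under stochastic rounding and sequential summation, the following quantities tend in distribution to a standard normal variable.
\begin{enumerate}
\item[(i)] $e_n/(u\sqrt h\,S)$ and $e_n/(u\ns)$, for the inputs $1,u,\ldots,u$, as $h\to\infty$ and $hu\to0$.
\item[(ii)] $e_n/\sqrt{\Phi(S)}$, for $n=\lfloor S_0/u^2\rfloor$ inputs equal to $u^2$, as $u\to0$ with $S_0>0$ fixed.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from \eqref{e_signs}, since $S\to1$ and $\ns/\sqrt h\to1$.

In part (ii), the sums are exact until they reach $u$. After that, the computed sum moves from $y\in\F$ to its successor after a geometric number of steps, with success probability $u^2/g(y)$. For $y\in\F$, let $\tau_y$ be the exact sum at the step where the computed sum first equals $y$, in an unending sequence of such inputs. Then $\tau_y-u$ is a sum of independent terms, one for each gap $g$ of $\F$ between $u$ and $y$. Each term has mean $g$, variance $g^2-u^2g$, and third absolute central moment $\mathcal O(g^3)$.

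For $y\to S_0$, the mean of $\tau_y$ is $y$, its variance is $\Phi(S)(1+o(1))$, which has order $u$, and all gaps are $\mathcal O(u)$. By Lyapunov's theorem, $(\tau_y-y)/\sqrt{\Phi(S)}$ is asymptotically standard normal. Now $\widehat s_n\ge y$ if and only if $\tau_y\le S$. For fixed real $t$, take $y$ to be the smallest element of $\F$ with $y\ge S+t\sqrt{\Phi(S)}$.
\end{proof}

It remains to show that the remainder in Theorem~\ref{t_partial} is needed. The idea is to create a small error, cancel the exact sum, and let many tiny additions amplify the error.

\begin{theorem}\label{t_remainder}
Let $24\le\lambda^2\le1/u$. There is a sequential sum with $\ns\le2$ and $S\le5$ such that, under stochastic rounding,
\[
\Prob\bigl(|e_n|\ge\lambda^2u/576\bigr)>2\delta.
\]
Consequently, for any constant $C$, a bound $C\lambda u\ns+\psi(\lambda)\,uS$ can replace the one in Theorem~\ref{t_partial} only if $\psi(\lambda)\ge\lambda^2/3000$ for all large $\lambda$.
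\end{theorem}
\begin{proof}
Let $x\le u$ be a small power of two. The inputs are $1,u,-1,-u$, followed by $1/x$ pairs $x,-x$. Then $\ns^2=(1+u)^2+u^2+x\le4$ and $S=4+2u\le5$.

Condition on the event, of probability $1/2$, that the first addition rounds up. Then $\widehat s_4=u$ and $s_4=0$. For $k\ge4$ we have $s_k\in\{0,x\}\subset\F$, and by induction $\widehat s_k\ge s_k$. So $e_k$, $k\ge4$, is a nonnegative martingale that starts at $u$. Put $p\equiv\lfloor\lambda^2/24\rfloor\ge1$.

\paragraph{Upper bound for the moments}
Let $2\le j\le2p$, so that $2uj\le1$, and let $w\equiv e_{k-1}+x$. Both $\widehat s_{k-1}$ and $z_k$ lie in $[0,w]$. Hence $|\xi_k|\le2uw$, and $v_k\le2uxw$ by \eqref{e_v1}. By \eqref{e_q}, $q_j^{j-1}\le\chi(2uj)\le1+2uj$. So \eqref{e_one} bounds the conditional expectation of $(e_k+x)^j$ by
\[
w^j+2uj^2x\,w^{j-1}\le(w+2ujx)^j.
\]
Thus $\|e_k+x\|_j$ grows by at most $2ujx$ in each of the $2/x$ steps, and
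\begin{equation}\label{e_upper}
\|e_k\|_j\le2u+4uj\le5uj.
\end{equation}

\paragraph{Lower bound for the moments}
Consider a step $k$ that adds $+x$, and let $y\equiv e_{k-1}=\widehat s_{k-1}$. We claim that for $j\ge2$ the conditional expectation of $e_k^j$ is at least
\[
y^j+\binom j2y^{j-2}\,x\,(uy-x).
\]
If $g(y)\le x$, then $uy\le x$, and the claim follows from Jensen's inequality. Otherwise $g(y)\ge2x$, and $\xi_k$ takes the values $-x$ and $g(y)-x$. All of its moments are then nonnegative, and its variance is $x(g(y)-x)\ge x(uy-x)$. This proves the claim. Steps that add $-x$ do not decrease the moments, again by Jensen's inequality.

For $0\le t\le1$, let $\mu_j(t)$ be the limit inferior, as $x\to0$, of the $j$th moment of the error after $\lfloor t/x\rfloor$ pairs. By \eqref{e_upper}, the terms containing $x^2$ contribute $\mathcal O(x)$ in total. So Fatou's lemma gives
\[
\mu_1(t)=u,\qquad\mu_j(t)\ge\binom j2u\int_0^t\mu_{j-1}(r)\,dr,\qquad2\le j\le p.
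\]
By induction, $\mu_j(t)\ge j!\,u\,(ut/2)^{j-1}$. Hence $\mu_p(1)>(pu/6)^p$, and so $\E e_n^p\ge(pu/6)^p$ for small $x$.

\paragraph{Conclusion}
By \eqref{e_upper}, $\E e_n^{2p}\le(10pu)^{2p}$. The Paley--Zygmund inequality for $e_n^p$ shows that $e_n\ge pu/12$ with conditional probability at least $60^{-2p}/4$. The unconditional probability is at least $60^{-2p}/8>4\ee^{-12p}\ge2\delta$. Finally, $p\ge\lambda^2/48$. The last assertion follows from $2C\lambda+5\psi(\lambda)\ge\lambda^2/576$.
\end{proof}

\begin{remark}
We have not determined the best constant in the exponent of Theorem~\ref{t_worst}, the best constant in the remainder of Theorem~\ref{t_partial}, or the best leading constant in the transition region where $hu$ has order one. The results of Section~\ref{s_sr} concern exact stochastic rounding in one binary precision. They do not apply to rounding to nearest, which can stagnate, or to stochastic rounding with a limited number of random bits, which is biased \cite{survey}.
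\end{remark}

\appendix
\section{Proof of Lemma \ref{l_step}}\label{a_step}

\paragraph{Part (ii)}
Condition on $\mathcal G$. Then $Y\equiv X+\xi$ takes two values $y_0\le y_1$, with probabilities $1-r$ and $r$, where $y_1-y_0\le G$. Put
\[
\nu\equiv\E|Y|,\qquad w\equiv\bigl||y_1|-|y_0|\bigr|,\qquad d^2\equiv\nu^2+pw^2/4.
\]
We claim that $d^2\le X^2+pG^2/4$. If $y_0y_1\ge0$, this holds because $\nu=|X|$ and $w\le G$. If $y_0y_1<0$, it follows from
\[
\nu^2-X^2=4r(1-r)|y_0y_1|\le|y_0y_1|,\qquad w^2\le G^2-4|y_0y_1|.
\]
The variable $|Y|$ lies in an interval of length $w$. For $d>0$, the inequality $y^p\le\ee^{p(y-1)}$ and Hoeffding's lemma \cite{Hoeffding} give
\[
\E\Bigl(\frac{|Y|}d\Bigr)^p\le\exp\Bigl(p\Bigl(\frac\nu d-1\Bigr)+\frac{p^2w^2}{8d^2}\Bigr)\le\exp\Bigl(\frac p2\Bigl(\frac{\nu^2}{d^2}-1\Bigr)+\frac{p^2w^2}{8d^2}\Bigr)=1.
\]
If $d=0$, then $Y=0$. In either case $\E(|Y|^p\mid\mathcal G)\le(X^2+pG^2/4)^{p/2}$. Take expectations and apply the triangle inequality for $\|\cdot\|_{p/2}$.

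\paragraph{Part (iii)}
Taylor's formula gives
\[
\E(|X+\xi|^p\mid\mathcal G)\le|X|^p+p(p-1)\,v\int_0^1(1-t)(|X|+tG)^{p-2}\,dt.
\]
Take expectations and apply H\"older's inequality with exponents $p/2$ and $p/(p-2)$. Since $(\mu+t\|G\|_p)^{p-2}\le\mu^{p-2}\ee^{t\theta}$ and $2\int_0^1(1-t)\ee^{t\theta}dt=\beta(\theta)$,
\[
\E|X+\xi|^p\le\mu^p+\frac{p^2}2\beta(\theta)\,\mu^{p-2}\|v\|_{p/2}\le\bigl(\mu^2+p\,\beta(\theta)\|v\|_{p/2}\bigr)^{p/2}.
\]
The last step is Bernoulli's inequality.

\end{document}
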